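\documentclass{optica-article}

\journal{opticajournal}

\articletype{Research Article}

\usepackage{tikz}

\begin{document}

\title{Radian-scale dynamic range in an inverse weak value tiltmeter}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract*}
We present a theoretical method for removing the remaining limit on the dynamic range of a phase-compensated inverse weak value tiltmeter. A tilting mirror deflects the beam as well as shifting its phase, and a phase compensator cannot undo the deflection. We prove that, with one reflection and a fixed optical efficiency, the range is bounded by a multiple of the beam divergence. We then let a fixed grating, concentric with the pivot, return the beam to the mirror. For ideal components, the tilt now changes the returned field only by a phase, which is exactly linear in the angle and independent of wavelength. The amplification and the shot-noise floor are therefore constant over the whole clear aperture. In a design example the calculated range is 0.70 rad, compared with 0.17 mrad for the existing architecture at the same amplification.
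\end{abstract*}

\section{Introduction}

Weak value amplification (WVA), introduced by Aharonov, Albert, and Vaidman \cite{Aharonov:88}, uses post-selection to turn a small interaction into a large shift of a pointer. In its inverse form \cite{Starling:10}, a deliberate misalignment lets a little light out of the dark port of an interferometer, and the position of that light reports the phase with high gain. Mart\'inez-Rinc\'on \emph{et al.} used the effect to measure tilt with a noise floor of $200\:\textrm{frad}/\sqrt{\textrm{Hz}}$ \cite{Martinez:17}.

The high gain is available over only a small part of one fringe. Adaptive post-selection relaxes this restriction \cite{Li:17}, and Baldwin and Josemans recently applied phase compensation to a Mach-Zehnder interferometer (MZI) tiltmeter \cite{Baldwin:26}. They held the gain over several tens of radians of phase and reported a range extension of about four orders of magnitude. They also identified the next obstacle, without quantifying it: the tilt accumulates into a misalignment that competes with the deliberate one.

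Related problems are familiar outside WVA. A quadrature interferometer has covered 20 mrad with a noise floor of $14\:\textrm{prad}/\sqrt{\textrm{Hz}}$ \cite{Paolino:07}. Deflection can be removed by an additional angle servo \cite{Wei:26}, or reduced by retroreflectors \cite{Steel:83,Pena:11}. The closest geometry to ours is Skorobogatiy's delay line, in which a rotating flat blade and a fixed curved reflector give a ray delay linear in angle \cite{Skorobogatiy:14}. A plane grating, a lens, and a mirror tilting through small angles can shift phase without changing group delay \cite{Tearney:97,Zvyagin:01}. The phase produced by turning a circular grating underlies rotary encoders and is related to the rotational frequency shift of light \cite{Courtial:98}.

In this report, we build on these ideas to extend the tiltmeter of \cite{Baldwin:26} to angles of order one radian, still with a single phase compensator. We first bound the range of the existing layouts. We then show that a fixed grating concentric with the pivot converts tilt into pure phase, for the full wave field and without a small-angle approximation. All results are analytical, and no measurements or simulations are reported.

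\section{The limited range of phase-only compensation} \label{sec:limit}

Amplification requires the two beams to occupy nearly the same mode. To make this precise, let $u$ and $v$ be the fields from the reference and sensing arms. The dark-port field and the normalized detector output are
\begin{equation} \label{eq:output}
 a=\tfrac12\big(u-e^{i\chi}v\big),\qquad
 \mathcal O=\frac{\langle a|\hat B|a\rangle}{P},\qquad P=\|a\|^2,
\end{equation}
where $\chi$ is an adjustable phase and $\hat B$ is Hermitian with $\|\hat B\|\le1$. A split detector has $\hat B=\mathrm{sgn}\,\hat z$. We call $G=|\mathrm d\mathcal O/\mathrm d\chi|$ the gain, and define the angle $\gamma$ between the modes by $|\langle u|v\rangle|=\|u\|\|v\|\cos\gamma$.

Differentiation gives $\mathrm d\mathcal O/\mathrm d\chi=2\,\mathrm{Re}\langle a'|(\hat B-\mathcal O)a\rangle/P$, where $a'=\mathrm da/\mathrm d\chi$. The vector $(\hat B-\mathcal O)a$ is orthogonal to $a$ and has norm at most $\sqrt P$. Hence $G\le2\|a'_\perp\|/\sqrt P$, where $a'_\perp$ is the part of $a'$ orthogonal to $a$. The Gram determinant of $a$ and $a'$ is $P\|a'_\perp\|^2=\|u\|^2\|v\|^2\sin^2\gamma/16$, and $P\ge\|u\|\|v\|(1-\cos\gamma)/2$. Combining these,
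\begin{equation} \label{eq:gainbound}
 G\le\frac{\sin\gamma}{1-\cos\gamma}=\cot\frac\gamma2 .
\end{equation}
No choice of detector or compensation phase can exceed this value.

Now let the mirror $M$ pivot about the z-axis, which lies in its surface. We describe a beam by its plane-wave amplitudes $f(\zeta)$, where $\zeta$ is the azimuth of the wave vector. The vertical wavenumber and the polarization (TE or TM relative to z) are suppressed labels. Rotation about the pivot acts as
\begin{equation}
 (\hat R_\beta f)(\zeta)=f(\zeta-\beta),\qquad \hat R_\beta=e^{-i\beta\hat J},
\end{equation}
where $\hat J=-i\partial_\zeta$ is the angular momentum in units of $\hbar$. A horizontal ray of wavenumber $k_o$ that passes the axis at signed distance $b$ has $J=k_ob$. By the method of images, an ideal flat mirror that intercepts the whole beam acts as a unitary reflection $\hat M_\theta=\hat R_\theta\hat M_0\hat R_{-\theta}$. A reflection reverses the sense of a rotation, so
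\begin{equation} \label{eq:mirror}
 \hat M_\theta=\hat R_{2\theta}\hat M_0=\hat M_0\hat R_{-2\theta}.
\end{equation}

Consider any tiltmeter with a fixed reference field and one reflection from $M$. Its sensing field is $v=\hat K\hat M_\theta f$, where $\|f\|=1$ and $\hat K$, with $\|\hat K\|\le1$, describes arbitrary fixed passive optics. Let the directions in $f$ span an angle $\Omega$. Suppose that throughout a closed tilt interval of length $W$ the arm transmits $\|v\|^2\ge\eta$ and a gain of at least $G>1$ is attainable. With $\gamma_0=2\,\mathrm{arccot}\,G$, we claim that
\begin{equation} \label{eq:single}
 W<\frac{\Omega}{2\eta\cos^2\gamma_0},
\end{equation}
and that for a lossless arm with $\gamma_0<\pi/4$,
\begin{equation} \label{eq:singlelossless}
 W<\frac{\Omega\gamma_0}{\pi-4\gamma_0}\approx\frac{2\Omega}{\pi G},
\end{equation}
where the last form holds for large $G$.

To see this, set $w=\hat K^\dagger u/\|u\|$, so that $\|w\|\le1$. Equation (\ref{eq:gainbound}) gives $|\langle w|\hat M_\theta f\rangle|^2\ge\eta\cos^2\gamma_0$ on the whole interval. The beam strikes the front of the mirror, so $W+\Omega\le\pi$ and the reflected directions do not wrap around the circle. Tilts spaced by $\Omega/2$ therefore produce orthogonal beams. The interval contains more than $2W/\Omega$ such tilts, and Bessel's inequality gives Eq. (\ref{eq:single}).

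For Eq. (\ref{eq:singlelossless}), let $f_1$ and $f_2=\hat R_{2W}f_1$ be the reflected beams at the two ends of the interval. Their Gram matrix has largest eigenvalue $1+|\langle f_1|f_2\rangle|$, which bounds $|\langle w|f_1\rangle|^2+|\langle w|f_2\rangle|^2$. With $\eta=1$ this gives $|\langle f_1|f_2\rangle|\ge\cos2\gamma_0$. Compressed to the angular interval occupied by $f_1$, the shift $\hat R_{2W}$ is a contraction $\hat T$ with $\hat T^n=0$, where $n=\lceil\Omega/2W\rceil$. Haagerup and de la Harpe proved that every such operator satisfies $|\langle x|\hat T|x\rangle|\le\cos[\pi/(n+1)]$ for unit vectors $x$ \cite{Haagerup:92}. Thus $2\gamma_0\ge\pi/(n+1)>\pi/(\Omega/2W+2)$, which rearranges to Eq. (\ref{eq:singlelossless}).

For Gaussian beams the loss of gain can be found explicitly. Let the arms have equal power, intensity standard deviation $\sigma$ along z, and a relative vertical momentum kick $k$. Write the overlap of their horizontal profiles as $\mu=e^{-\epsilon^2/2}$, absorbing its phase into $\chi$. The dark-port density is
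\begin{equation} \label{eq:density}
 p(z)=\frac{1-\mu\cos(kz+\chi)}{2\sqrt{2\pi\sigma^2}}\,e^{-z^2/2\sigma^2}.
\end{equation}
Define $\kappa=k\sigma$, $V=e^{-\kappa^2/2}$, and $C=V\,\mathrm{erfi}(\kappa/\sqrt2)$. The Gaussian averages of $\cos kz$ and $\sin k|z|$ are $V$ and $C$, so
\begin{equation} \label{eq:signals}
 P=\frac{1-\mu V\cos\chi}{2},\qquad
 \int \mathrm{sgn}(z)\,p(z)\,\mathrm dz=\frac{\mu C\sin\chi}{2}.
\end{equation}
The ratio of these signals is $\mathcal O$. At the lock point $\chi=0$ its slope is
\begin{equation} \label{eq:gain}
 G(\epsilon)=\frac{\mathrm{erfi}(\kappa/\sqrt2)}{e^{(\kappa^2+\epsilon^2)/2}-1}.
\end{equation}
The gain falls to half of $G_0=G(0)$ at
\begin{equation} \label{eq:half}
 \epsilon_{1/2}=\sqrt{2\ln(2-V)}\approx\kappa .
\end{equation}
In the tiltmeter of \cite{Baldwin:26}, a round paraxial beam receives a horizontal kick $2k_o\theta$, so that $\epsilon=2k_o\sigma|\theta|$. Its full half-gain range is
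\begin{equation} \label{eq:wone}
 W_1=\frac{\epsilon_{1/2}}{k_o\sigma}.
\end{equation}
This is the boundary left unquantified in that work.

A second reflection helps, but flat optics do not make the cancellation complete. In a planar layout of flat mirrors, each reflection from $M$ rotates a beam by $\pm2\theta$ about a fixed image of the pivot. Suppose there are two such reflections, in one arm or shared between the arms. If the relative rotations add, the kick is doubled. If they cancel, they leave a translation $(R_{2\theta}-1)\mathbf s$, where $R_{2\theta}$ is the plane rotation and $\mathbf s$ joins the two pivot images.

The longitudinal part of this translation is the signal, with slope $|\mathrm d\phi/\mathrm d\theta|\le2k_o|\mathbf s|$. The transverse part is a sinusoid in $2\theta$ of amplitude $|\mathbf s|$, which varies by at least $|\mathbf s|(1-\cos W)$ over any tilt interval of length $W\le\pi/2$. For collimated Gaussian beams, a transverse offset $d$ gives $\epsilon=|d|/2\sigma$. The half-gain range $W_2$ therefore obeys
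\begin{equation} \label{eq:wtwo}
 1-\cos W_2\le\frac{4\sigma\epsilon_{1/2}}{|\mathbf s|}.
\end{equation}
Since $G_0\approx1.6/\kappa$, the ranges $W_1$ and $W_2$ shrink as $G_0^{-1}$ and $G_0^{-1/2}$.

One further limit applies whenever the signal is a path difference and the compensator removes its phase only modulo $2\pi$. The phase is then proportional to the laser frequency $\nu$. Somewhere in the range the tilt is at least $W/2$ from the balanced position. For a linear response, a frequency uncertainty $\delta\nu$ thus restricts the resolution $\delta\theta$ to
\begin{equation} \label{eq:freq}
 \frac{W}{\delta\theta}\le\frac{2\nu}{\delta\nu}.
\end{equation}

\section{Concentric-grating tiltmeter architecture} \label{sec:architecture}

The proposed sensing arm is shown in Fig. \ref{fig:arm}. The beam arrives along a line at distance $b$ from the pivot and meets $M$ at an angle of incidence $\alpha=\alpha_0+\theta$. It then strikes a fixed reflection grating on the inside of a cylinder of radius $\rho$, whose axis is the pivot. The grooves are vertical and have angular pitch $2\pi/N$, with $N$ an integer. We choose $b$ so that
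\begin{equation} \label{eq:littrow}
 N=2k_ob .
\end{equation}
The first order is then diffracted in the Littrow direction, back to $M$ and out along the input line. A slight vertical inclination separates the output from the input, in which case $k_o$ in Eq. (\ref{eq:littrow}) is the horizontal wavenumber.

\begin{figure}[ht!]
\centering
\begin{tikzpicture}[scale=0.95,>=stealth]
\draw[dotted] (0,0) circle (0.8);
\fill (0,0) circle (1.5pt) node[below] {\small pivot};
\draw[line width=2pt] (45:4.5) arc (45:135:4.5);
\node at (60:5.05) {grating};
\draw[very thick] (130:0.56)--(130:2.0);
\node at (-1.05,1.75) {$M$};
\draw[very thick,gray] (145:0.56)--(145:2.0);
\draw[red,<->] (5,0.8)--(-0.671,0.8)--(90.24:4.5);
\draw[red,dashed,->] (-0.671,0.8)--(-1.143,0.8)--(120.24:4.5);
\draw[thin] (0,0)--(3,0);
\draw[<->] (2.5,0)--(2.5,0.8) node[midway,right] {$b$};
\draw[thin,->] (0,0)--(55:4.5) node[pos=0.6,right] {$\rho$};
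\end{tikzpicture}
\caption{Sensing arm viewed along the z-axis, for two positions of $M$ (not to scale). Every reflected ray is tangent to the dotted circle of radius $b$, so it meets the grating at the same angle and after the same total distance.}
\label{fig:arm}
\end{figure}

The reference arm contains a copy of this assembly with its mirror fixed at $\theta=0$. It may use the same grating at a different height. The rest of the MZI is that of \cite{Baldwin:26}, with one mirror supplying the vertical kick $k$, a phase compensator, and a split detector at the dark port.

A ray picture shows why the arm works at every tilt. Reflection in a plane containing the axis preserves a ray's distance from that axis, so the ray leaves $M$ with $J=-k_ob$ for every $\theta$. Diffraction into order $j$ adds tangential momentum $jN/\rho$ at radius $\rho$, while the radial momentum transfer has no moment about the axis. Thus $J$ increases by $jN$, and the first order returns with $J=+k_ob$ along the line on which it came. The distance from the point of closest approach to the grating is always $L=\sqrt{\rho^2-b^2}$.

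The other orders are easily discarded. Order $j$ has impact parameter $(2j-1)b$, and can cross the plane of $M$ only at the signed position $(2j-1)b/\cos\alpha_j$, where $\alpha_j$ is its angle of incidence. This position is negative for $j\le0$ and at least $3b$ for $j\ge2$. A mirror whose aperture lies between $0$ and $3b$ intercepts only $j=1$. We assume that the remaining orders are absorbed.

\section{Quantum description of the tiltmeter} \label{sec:quantum}

The ray picture does not show that the mode is preserved, so we now treat the full field. We assume that the mirror is ideal, that the grating is linear and periodic, and that the beam stays clear of the edges of both. The grating arc then acts as a complete ring would. No assumption is made about the groove profile, the efficiency, or the shape and polarization of the beam.

Let $\hat S$ be the operator that takes waves traveling out to the grating into waves returning from it. Let $\hat S_{m'm}$ be its blocks between the eigenspaces $J=m$ and $J=m'$. The ring is unchanged by a rotation through $2\pi/N$, so $\hat S$ commutes with $\hat R_{2\pi/N}$ and
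\begin{equation}
 \big(e^{2\pi i(m'-m)/N}-1\big)\hat S_{m'm}=0 .
\end{equation}
Only blocks with $m'-m=jN$ survive, and these are the diffraction orders. The retained order $\hat S_1$ consists of the blocks with $m'-m=N$. Conjugation by a rotation multiplies each block by $e^{i\beta(m'-m)}$, so for \emph{every} angle $\beta$,
\begin{equation} \label{eq:covariance}
 \hat R_{-\beta}\hat S_1\hat R_\beta=e^{iN\beta}\hat S_1 .
\end{equation}

The sensing arm is described by $\hat U(\theta)=\hat M_\theta\hat S_1\hat M_\theta$. Applying the two forms of Eq. (\ref{eq:mirror}) and then Eq. (\ref{eq:covariance}) gives our main result,
\begin{equation} \label{eq:main}
 \hat U(\theta)=\hat M_0\hat R_{-2\theta}\hat S_1\hat R_{2\theta}\hat M_0=e^{2iN\theta}\,\hat U(0).
\end{equation}
Tilting the mirror multiplies the output field by a phase $\phi=2N\theta$ and has no other effect. The grating does focus the beam horizontally, but that focusing is part of $\hat U(0)$ and is the same in both arms.

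Equation (\ref{eq:main}) holds separately at each optical frequency for which the first order is collected, and always with the same integer $N$. The group delay therefore does not change with tilt, and arms balanced at $\theta=0$ remain balanced. Equation (\ref{eq:freq}) no longer applies. The scale factor is set by the groove count, so small changes in wavelength or beam position do not alter it.

The grating is essentially the only return optic with this property. Suppose a bounded operator $\hat S\ne0$ satisfies $\hat M_\theta\hat S\hat M_\theta=e^{i\phi(\theta)}\hat M_0\hat S\hat M_0$ for all $\theta$ in an interval. By Eq. (\ref{eq:mirror}), every nonzero block then obeys $e^{2i\theta(m'-m)}=e^{i\phi(\theta)}$ on that interval. All such blocks must have the same value of $m'-m$, so $\hat S$ shifts the angular momentum by a fixed amount, as one order of a concentric grating does. A smooth reflector fails this test. If its normal passes at distance $b$ from the axis, it changes $J$ by $2k_ob\cos\alpha_r$, which depends on the ray's angle of incidence $\alpha_r$. Delay lines such as \cite{Skorobogatiy:14} are therefore exact for the chief ray, but do not satisfy Eq. (\ref{eq:main}).

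Finally, let $\hat D_k$ describe the vertical kick and let $\phi_c$ be the compensation applied to the reference arm. Up to an overall phase, the post-selected pointer state is
\begin{equation} \label{eq:pointer}
 |\Phi_f\rangle=\tfrac12\big(\hat D_k-e^{i\chi}\big)\hat U(0)|\Phi_i\rangle,\qquad \chi=2N\theta-\phi_c,
\end{equation}
where $|\Phi_i\rangle$ is the input mode. It depends on $\theta$ only through $\chi$. Whatever gain and shot-noise floor the readout has at $\theta=0$, it has at every tilt once the phase is compensated. For a Gaussian pointer, Eqs. (\ref{eq:density})--(\ref{eq:gain}) hold with $\mu=1$ over the whole aperture, for any $\kappa$.

\section{Phase-shift compensation} \label{sec:compensation}

Because the error signal is independent of the operating tilt, one fixed feedback law serves the whole range. Let $F$ be the total photon flux reaching the recombining beam splitter. By Eq. (\ref{eq:signals}), the mean top-minus-bottom count rate is $\tfrac12FC\sin\chi$. Integrating this rate to drive the compensator gives $\dot\phi_c=\Gamma\sin\chi$, where $\Gamma>0$ is the loop rate. In the absence of noise and loop delay,
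\begin{equation} \label{eq:adler}
 \dot\chi=2N\dot\theta-\Gamma\sin\chi ,
\end{equation}
which is Adler's locking equation \cite{Adler:46}.

For a stationary mirror, $\tan(\chi/2)$ decays as $e^{-\Gamma t}$, so the loop locks from every initial phase except $\chi=\pi$ modulo $2\pi$. For a moving mirror with $|\dot\theta|\le\omega<\Gamma/2N$, set $\chi_m=\arcsin(2N\omega/\Gamma)$. Equation (\ref{eq:adler}) gives $\dot\chi\le0$ at $\chi_m$ and $\dot\chi\ge0$ at $-\chi_m$. A loop that starts with $|\chi|\le\chi_m$ therefore stays there and never loses a fringe. The tilt is tracked as
\begin{equation} \label{eq:readout}
 \theta=\frac{\phi_c+\chi}{2N},
\end{equation}
where the residual $\chi$ is read from the error signal. The physical compensator needs to span only $2\pi$, with a counter recording complete cycles.

At lock, the count difference accumulated in a time $t$ has Poisson variance $Ft(1-V)/2$ and slope $FtC/2$ with respect to $\chi$. The shot-noise resolution is
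\begin{equation} \label{eq:shot}
 \delta\theta=\frac1{2N}\sqrt{\frac{2(1-V)}{C^2Ft}}\approx\frac1{2N}\sqrt{\frac{\pi}{2Ft}},
\end{equation}
where the approximation holds for $\kappa\ll1$. This is the split-detector limit of \cite{Martinez:17}, now available at every tilt.

\section{Design example} \label{sec:design}

We take the wavelength of 600 nm and the value $\kappa=0.47$ from \cite{Baldwin:26}, which give $G_0=3.3$ and $\epsilon_{1/2}=0.446$. That report does not state its beam size or lever arm, so we use $\sigma=0.25$ mm and a maximum lever arm of 2 cm, as in \cite{Martinez:17}.

Choosing $b=1$ cm and $\rho=10$ cm gives $N=2.09\times10^5$, a groove spacing of $3.0\:\mu$m, and a Littrow angle of $5.7^\circ$. Let $\alpha$ run from $20^\circ$ to $60^\circ$, so that $W=0.70$ rad. The beam meets $M$ at a distance $b/\cos\alpha$ from the pivot, between 1.06 and 2.0 cm. A mirror extending from 0.7 to 2.5 cm leaves a transverse margin of at least $10\sigma$ and misses the unwanted orders. The spot on the grating lies at azimuth $2\alpha$ from the entering beam. It sweeps an $80^\circ$ arc that does not obstruct the input.

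Fabrication errors can be estimated paraxially, provided they are smooth on the scale of the beam. If the plane of $M$ misses the grating axis by $h$, the reflected ray is displaced sideways by $2h\sin\alpha$. The grating still adds $N$ to its angular momentum, so the returning impact parameter differs from that of a retracing ray by $4h\sin\alpha$. A fractional pitch error $\delta$ changes it by a further $2b\delta$. Dividing by $L$ converts these to angles, and a horizontal slope error $\tau$ of the grating adds $2\tau$. To first order, the resulting mismatch is
\begin{equation} \label{eq:tolerance}
 \epsilon\le k_o\sigma\bigg(\frac{4|h|\sin\alpha}{L}+\frac{2b|\delta|}{L}+2|\tau|\bigg).
\end{equation}
For $|h|\le1\:\mu$m, $|\delta|\le10^{-4}$, and $|\tau|\le20\:\mu$rad, this gives $\epsilon\le0.25$. By Eq. (\ref{eq:gain}), the gain then stays above 76\% of $G_0$ over the full range.

Vertical pointing errors change $\kappa$ itself and must be small compared with $k/k_o=180\:\mu$rad. All of these tolerances tighten in proportion to $\kappa$. Centering errors, groove errors, and the angle-dependent phase of a real mirror coating also add to $\phi$, and would need calibration for accurate large-angle measurements. As in \cite{Baldwin:26}, translation of the mirror along its normal is read as tilt.

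\section{Results}

Table \ref{tab:range} compares the layouts with ideal components and a phase-only compensator. For the existing MZI, Eq. (\ref{eq:wone}) gives $\pm85\:\mu$rad. With $45^\circ$ incidence and a 2 cm lever arm this is about $\pm25$ rad of phase, the same order as the excursion reported in \cite{Baldwin:26}. The grating design covers $2NW=2.9\times10^5$ rad of phase with no loss of gain. Its angular range is larger by a factor of $4\times10^3$, and by $4\times10^4$ when the gain is raised tenfold.

\begin{table}[ht!]
\centering
\caption{Calculated full tilt range. The first two rows allow the gain to fall by half, while the last has constant gain. The second row uses $|\mathbf s|=2b$, the smallest value that matches the phase slope of the grating design.}
\label{tab:range}
\begin{tabular}{lccc}
\hline
Layout & $\kappa=0.47$ & $\kappa=0.047$ & Scaling with gain\\
\hline
One reflection \cite{Baldwin:26}, Eq. (\ref{eq:wone}) & 0.17 mrad & 0.018 mrad & $G_0^{-1}$\\
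Two reflections, flat optics, Eq. (\ref{eq:wtwo}) & $\le0.22$ rad & $\le0.069$ rad & $G_0^{-1/2}$\\
Two reflections, grating, Eq. (\ref{eq:main}) & 0.70 rad & 0.70 rad & none\\
\hline
\end{tabular}
\end{table}

Beam shaping cannot give a collimated single-reflection device a comparable range. By Eq. (\ref{eq:single}), reaching 0.70 rad at $G=3.3$ would require $\Omega$ to exceed about $\eta$ radians. Either the beam must diverge by about a radian, or most of the light must be discarded.

The extension need not cost shot-noise sensitivity. The phase slope $2N$ is $\sqrt2$ times that of the single-reflection MZI with a 2 cm lever arm, which offsets a grating efficiency as low as 50\%. With 1 mW reaching the recombining beam splitter, Eq. (\ref{eq:shot}) gives $\delta\theta=57$ frad in one second. The shot-noise-limited ratio of range to resolution is then $1.2\times10^{13}$. A loop rate $\Gamma=2\pi\times100$ kHz follows rotation rates up to about 1.5 rad/s.

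The familiar arrangement of a cube corner and a fixed end mirror can also retrace a beam over a wide angle, using four reflections from $M$. Its signal is a path difference of centimeters that varies sinusoidally with tilt. Like the smooth-reflector delay line, it remains subject to Eq. (\ref{eq:freq}). Reaching a ratio of $10^{13}$ would need either a laser stable to about 100 Hz or a compensator that follows the entire delay. The concentric grating needs neither.

\section{Conclusion}

We have quantified the limit on the phase-compensated tiltmeter of \cite{Baldwin:26} and shown that a limit of this kind applies to every single-reflection layout with fixed optics and a fixed reference beam. A second reflection, returned by a concentric grating, removes it. For ideal components the tilt becomes a pure phase $2N\theta$, so the range is set by the apertures and is independent of the amplification.

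The design example extends the calculated range by more than three further orders of magnitude. The device has not been built, and its practical performance will depend on centering, grating quality, compensator linearity, and environmental noise. Equation (\ref{eq:main}) can be tested directly, since it predicts that the dark-port pattern repeats exactly each time the mirror turns by $\pi/N$.

\begin{backmatter}

\bmsection{Data availability}
No data were generated or analyzed. All numerical values follow from the stated formulas and parameters.

\end{backmatter}

\end{document}
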